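\documentclass[aip,reprint,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\us}{\,\mu\mathrm{s}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Drift-free microscopic thermal landscapes: optimal illumination
and sharp limits of resolution and duration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Optically written temperature patterns serve as reconfigurable structures
for magnons, phonons, and soft matter. Under continuous illumination they
are blurred by thermal diffusion, and under pulsed illumination they change
while they are being measured. Within linear heat conduction, this paper
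determines all landscapes that heating alone can keep exactly constant for
a time $\tau$, and gives the illumination that does so with the least
energy. These landscapes are the nonnegative superpositions of one explicit
spot. For surface heating of a substrate with diffusivity $D$, the spot has
the variance $2D\tau$ and the exponential decay length $1.08\sqrt{D\tau}$.
It is further shown that, for any shorter window, a stationary landscape
matches the accuracy of every drifting one, up to an explicit uniform
offset. A single pulsed hologram cannot hold a localized landscape, whereas
$N+2$ static holograms with separate pulse shapes hold it with an error of
order $N^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Most material parameters respond to temperature, so a microscopic
temperature pattern can replace a fabricated structure and can be erased
afterwards. In magnetic films, such patterns form magnonic
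crystals\cite{Vogel2015} and drive magnon supercurrents.\cite{Bozhko2016}
The magnon frequencies depend on the shape of the pattern as well as on the
local temperature, because a heated region produces a demagnetizing
field.\cite{Schweizer2023b} A spectroscopic measurement therefore needs a
landscape that is both sharp and constant during the observation window.

Schweizer \textit{et al.}\cite{Schweizer2023} combined holographic heating
with micro-focused Brillouin light scattering (BLS) and resolved hot spots
of about $2\um$ in yttrium iron garnet (YIG). They observed that diffusion
warms the area between the spots, and they provided an acousto-optic
modulator (AOM) to reduce this blur by microsecond pulsing. For steady
heating, the source of a given landscape is found by inverting the thermal
Green's function.\cite{Baffou2014,Durdevic2019} The inversion often calls
for negative sources, which light cannot supply.\cite{Naidu2025} For pulsed
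heating, Huang \textit{et al.}\cite{Huang2026} recently optimized a
nonnegative source numerically. Their source has a fixed pattern and
produces the target at one instant. Pulse shapes have also been optimized
for the temporal response of metasurfaces,\cite{Shafirin2026} and it is
classical that a flux proportional to $t^{-1/2}$ keeps a uniformly heated
surface at constant temperature.\cite{Carslaw1959} Control theory has
treated the tracking of boundary values in one dimension with controls of
either sign,\cite{Barcena2023,Davron2025} and the approach to a final state
with nonnegative controls.\cite{Pighin2017} To our knowledge, it has not
been determined which two-dimensional landscapes can be maintained by
heating alone, or for how long.

In this work, we solve this problem for a class of layered samples
(Sec.~\ref{sec:model}). We give a necessary and sufficient condition and
the optimal illumination (Sec.~\ref{sec:hold}), from which sharp limits on
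width and contrast follow (Sec.~\ref{sec:limits}). We then bound what can
be gained by tolerating a drift (Sec.~\ref{sec:drift}) and reduce the
illumination to static holograms (Sec.~\ref{sec:holo}).
Section~\ref{sec:examples} compares the result with continuous and pulsed
heating at the length scales of Ref.~\onlinecite{Schweizer2023}. The work
is theoretical, and all numbers are evaluations of the stated formulas.

\section{Heating scheme}

The scheme uses the cold substrate as a temporary heat sink. A region that
should stay cool receives heat from its hot neighbors, but it also loses
heat downwards. As long as the downward loss is the larger one, light can
make up the difference, and the temperature stays fixed.

\subsection{Thermal response of the sample}
\label{sec:model}

We consider a laterally unbounded sample with the conductivity $\kappa(z)$,
the volumetric heat capacity $C(z)$, and a depth-independent diffusivity
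$D=\kappa/C$. This is a reasonable description of a garnet film on a garnet
substrate. The absorbed intensity $q(\br,t)\ge0$ is deposited with a
bounded depth profile $a(z)\ge0$, where $\int a\,dz=1$. The temperature
rise obeys
\begin{equation}
C\partial_tT=\partial_z(\kappa\partial_zT)+\kappa\Delta T+a\,q ,
\end{equation}
where $\Delta$ is the Laplacian in $\br=(x,y)$. The faces may be insulated,
thermostated, or linearly cooled. The quantity to be controlled is
$\theta=\int aT\,dz$. It becomes the surface temperature for an opaque
sample and the thickness average for a weakly absorbing film.

Let $P_u=e^{uD\Delta}$ be the convolution with
$K_u(\br)=e^{-r^2/4Du}/(4\pi Du)$. Separation of variables gives
\begin{equation}
\theta(\cdot,t)=\int_0^\infty g(u)\,P_u\,q(\cdot,t-u)\,du .
\label{eq:response}
\end{equation}
Here $g(u)=\langle a/C,e^{-uA}a/C\rangle$, and
$A=-C^{-1}\partial_z\kappa\partial_z$ is self-adjoint and nonnegative in
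$L^2(C\,dz)$. By the spectral theorem, $g$ is completely monotone, i.e., a
positive mixture of exponentials $e^{-\lambda u}$ with $\lambda\ge0$. The
results below use only Eq.~\eqref{eq:response} with a completely monotone,
locally integrable, nonconstant $g$.

We need two facts from the theory of Bernstein
functions.\cite{Schilling2012} First, the reciprocal $\Phi$ of the Laplace
transform of such a $g$ has the form
\begin{equation}
\Phi(s)=c+bs+\int_0^\infty(1-e^{-su})\,\nu(u)\,du
\label{eq:Phi}
\end{equation}
for $\mathrm{Re}\,s>0$, with $b,c\ge0$, a completely monotone $\nu$, and
$\int\min(1,u)\,\nu\,du<\infty$. Second, the reciprocal of any nonzero
function of the form \eqref{eq:Phi} with $b,c,\nu\ge0$ is the Laplace
transform of a nonnegative measure.

The basic example is \emph{surface heating} of a homogeneous half-space.
Here $g=\sqrt D/(\kappa\sqrt{\pi u})$, so that
\begin{equation}
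\Phi=\kappa\sqrt{s/D},\quad b=c=0,\quad
\nu=\frac{\kappa\,u^{-3/2}}{2\sqrt{\pi D}} .
\label{eq:surface}
\end{equation}
The operator $\Phi(\partial_t-D\Delta)$ is then the known square root of
the heat operator.\cite{Stinga2015,Nystrom2015} The surface temperature
under Beer--Lambert absorption, $a=\alpha e^{-\alpha z}$, is covered as
well. Its Laplace-transformed response is $\alpha/[\kappa p(p+\alpha)]$
with $p=\sqrt{s/D}$, which changes Eq.~\eqref{eq:surface} only by setting
$b=C/\alpha$.

\subsection{Illumination for stationary 2D temperature landscapes}
\label{sec:hold}

A \emph{protocol} is any nonnegative, locally finite measure $q$ in space
and time. Arbitrary flashes and arbitrarily long preheating are thus
allowed. A \emph{landscape} is a function $f(\br)\ge0$ that is the sum of a
bounded and an integrable function. A protocol \emph{holds} $f$ for the
time $\tau$ if $\theta(\br,t)=f(\br)$ for almost all $\br$ and
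$t\in(0,\tau)$. Inequalities for distributions are meant after testing with
nonnegative functions.

For $\tau>0$, we define
\begin{align}
\ell_\tau(\lambda)&=\Phi(\lambda)+\int_\tau^\infty e^{-\lambda u}\nu(u)\,du
\label{eq:ell1}\\
&=\ell_\tau(0)+b\lambda+\int_0^\tau(1-e^{-\lambda u})\,\nu(u)\,du .
\label{eq:ell2}
\end{align}
The value $\ell_\tau(0)=c+\int_\tau^\infty\nu\,du$ is positive because $g$
is not constant. Equation~\eqref{eq:ell2} extends $\ell_\tau$ to all
complex $\lambda$. The operator $L_\tau=\ell_\tau(-D\Delta)$ reads
\begin{equation}
L_\tau f=\ell_\tau(0)f-bD\Delta f+\int_0^\tau(f-P_uf)\,\nu(u)\,du .
\label{eq:L}
\end{equation}
Its first term is the downward loss that remains after the time $\tau$, and
the other terms describe lateral exchange.

By the second fact above, $1/\ell_\tau$ is the Laplace transform of a
finite measure $U_\tau\ge0$. This measure has no atom at zero, since
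$\ell_\tau\ge\Phi\to\infty$ as $\lambda\to\infty$. We call
\begin{equation}
G_\tau(\br)=\int_0^\infty K_u(\br)\,U_\tau(du)
\label{eq:G}
\end{equation}
the \emph{elementary spot}. It is nonnegative and integrable, and its
Fourier transform is $1/\ell_\tau(Dk^2)$.

\begin{theorem}
\label{th:hold}
For a landscape $f$ and $\tau>0$, the following statements are equivalent.

(i) Some protocol holds $f$ for the time $\tau$.

(ii) $L_\tau f\ge0$.

(iii) $f=G_\tau*\mu$ with a tempered measure $\mu\ge0$.

\noindent In this case $\mu=L_\tau f$, and $f$ is held by the protocol
\begin{equation}
q_*=bf\,\delta(t)+\mu+\int_t^\tau P_uf\,\nu(u)\,du ,
\label{eq:qstar}
\end{equation}
applied for $0\le t<\tau$ and zero otherwise. If $f$ is integrable, no
protocol holds it with less absorbed energy than $q_*$, which uses
\begin{equation}
E_*=\Big(b+\int_0^\tau\ell_t(0)\,dt\Big)\int f\,d^2r .
\label{eq:energy}
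\end{equation}
\end{theorem}

To show that no preheating strategy can evade condition (ii), we use an
operator that looks back only by a time $\sigma$:
\begin{align}
\mathcal H_\sigma\theta(t)={}&\ell_\sigma(0)\,\theta(t)
+b(\partial_t-D\Delta)\theta(t)\nonumber\\
&+\int_0^\sigma[\theta(t)-P_u\theta(t-u)]\,\nu(u)\,du .
\label{eq:H}
\end{align}

\begin{lemma}
\label{lem}
Suppose that the temperature of a protocol is bounded by a fixed landscape
for $0<t<\tau$, and let $0<\sigma<\tau$. Then
$\mathcal H_\sigma\theta\ge0$ for $\sigma<t<\tau$.
\end{lemma}

\begin{proof}
First let $q$ have compact support. For $s>0$, the function
$e^{-st}\theta$ is integrable. Its space-time Fourier transform is that of
$e^{-st}q$ divided by $\Phi(s+i\omega+Dk^2)$. Multiplying by
Eq.~\eqref{eq:Phi} and splitting the integral at $\sigma$ gives
\[
\mathcal H_\sigma\theta=q+\int_\sigma^\infty P_u\theta(t-u)\,\nu(u)\,du\ge0 .
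\]
A general $q$ is the increasing limit of its restrictions to compact sets,
and their temperatures increase to $\theta$. Take a test function supported
in $\sigma<t<\tau$. Its image under the adjoint of $\mathcal H_\sigma$ is
bounded, decays rapidly in $\br$, and is supported in $0<t<\tau$. The
inequality therefore passes to the limit by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hold}]
If $\theta=f$ in the window, then $\mathcal H_\sigma\theta=L_\sigma f$ for
$\sigma<t<\tau$. Lemma~\ref{lem} and the limit $\sigma\uparrow\tau$ show
that (i) implies (ii).

The symbol $\ell_\tau(Dk^2)$ is smooth and at least $\ell_\tau(0)$, and it
grows at most polynomially together with its derivatives. Hence $L_\tau$ is
invertible on tempered distributions, with the inverse $G_\tau*$. A
nonnegative distribution is a measure, so (ii) and (iii) are equivalent.

Now assume (ii). The protocol \eqref{eq:qstar} is nonnegative, and by
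Eq.~\eqref{eq:ell1} it equals $bf\delta(t)+L_tf$. The Laplace transform of
$b\delta(t)+\ell_t(\lambda)$ with respect to $t$ is
\[
b+\frac{\Phi(\lambda)}{s}
+\int_0^\infty e^{-\lambda u}\,\frac{1-e^{-su}}{s}\,\nu(u)\,du
=\frac{\Phi(s+\lambda)}{s}.
\]
The transform of $g(t)e^{-\lambda t}$ is $1/\Phi(s+\lambda)$. The product
of the two is $1/s$, so that, for all $t>0$ and $\lambda\ge0$,
\begin{equation}
b\,g(t)e^{-\lambda t}
+\int_0^t g(u)e^{-\lambda u}\ell_{t-u}(\lambda)\,du=1 .
\label{eq:sonine}
\end{equation}
With $\lambda=Dk^2$, this states that Eq.~\eqref{eq:response} returns
$\theta=f$ for $0<t<\tau$. This proves (i).

Finally, take any protocol that holds an integrable $f$, and put
$\Theta(t)=\int\theta\,d^2r\ge0$. We integrate Eq.~\eqref{eq:response} over
$\br$ and convolve it in time with $b\delta(t)+\ell_t(0)$. By
Eq.~\eqref{eq:sonine} at $\lambda=0$, the energy absorbed before $t$ is,
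for almost every $t$,
\[
b\,\Theta(t)+\int_0^\infty\ell_u(0)\,\Theta(t-u)\,du .
\]
Dropping the part $u>t$ and letting $t\uparrow\tau$ gives the lower bound
\eqref{eq:energy}. For $q_*$, the dropped part vanishes.
\end{proof}

Since $L_\tau f$ decreases with $\tau$, the longest possible holding time
is $\sup\{\tau:L_\tau f\ge0\}$. For surface heating, the optimal
illumination starts as a bright copy of $f$. It then fades and sharpens
continuously until only the pattern $\mu$ is left.

\subsection{Limits of resolution and contrast}
\label{sec:limits}

By Eq.~\eqref{eq:ell2}, $\ell_\tau(-\beta)$ decreases from $\ell_\tau(0)$
to $-\infty$ as $\beta$ grows. We denote its positive zero by $\beta_\tau$
and set
\begin{equation}
V_\tau(k)=\frac{\ell_\tau(0)}{\ell_\tau(Dk^2)},\qquad
w_\tau^2=\frac{2D\,\ell_\tau'(0)}{\ell_\tau(0)} .
\end{equation}

\begin{corollary}
\label{cor}
Let $f\not\equiv0$ be integrable and held for the time $\tau$.

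(a) Its Fourier transform obeys $|\hat f(\bk)|\le V_\tau(k)\hat f(0)$.

(b) The variance of $f/\!\int\! f$ along any axis is at least $w_\tau^2$.

(c) $\int fe^{px}d^2r=\infty$ whenever $Dp^2\ge\beta_\tau$.

\noindent All three bounds are sharp for $f=G_\tau$. Conversely:

(d) Let $f_0\ge0$ have bounded derivatives up to second order. Then $f_0+B$
can be held for the time $\tau$ if and only if the constant $B$ is at least
$\sup(-L_\tau f_0)/\ell_\tau(0)$. The choice
$B=\frac12w_\tau^2\sup\Delta f_0$ always suffices.
\end{corollary}

\begin{proof}
Write $f=G_\tau*\mu$. Part (a) follows from
$|\hat\mu(\bk)|\le\hat\mu(0)$. For (b), variances add under convolution,
and that of $G_\tau$ is $2D\int u\,U_\tau(du)/\!\int U_\tau(du)=w_\tau^2$.
For (c), we have
\[
\int fe^{px}d^2r=\int e^{px}d\mu\int e^{Dp^2u}\,U_\tau(du).
\]
The Laplace transform of a nonnegative measure converges up to the first
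real singularity of its analytic continuation.\cite{Widder1941} The last
factor thus equals $1/\ell_\tau(-Dp^2)$ for $Dp^2<\beta_\tau$, and by
monotonicity it is infinite otherwise. Part (d) is condition (ii) together
with $L_\tau B=\ell_\tau(0)B$. Its last claim follows from
Eq.~\eqref{eq:L} and $P_uf_0-f_0\le Du\sup\Delta f_0$.
\end{proof}

Every smooth shape can therefore be held without any diffusive blur, and
part (d) gives the exact price in background temperature.

For surface heating, $\ell_\tau(0)=\kappa/\sqrt{\pi D\tau}$, and
Eqs.~\eqref{eq:surface} and \eqref{eq:ell1} give
\begin{gather}
V_\tau(k)=\frac{1}{e^{-\xi}+\sqrt{\pi\xi}\,\erf\sqrt\xi},
\qquad\xi=Dk^2\tau,
\label{eq:V}\\
w_\tau^2=2D\tau,\qquad
\frac{\ell_\tau(-\gamma)}{\ell_\tau(0)}
=1-\sum_{n\ge1}\frac{(\gamma\tau)^n}{n!\,(2n-1)} .
\label{eq:series}
\end{gather}
The series gives $\beta_\tau\tau\approx0.854$, so the shortest possible
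decay length is $\sqrt{D/\beta_\tau}\approx1.08\sqrt{D\tau}$. The same
transcendental function occurs in the statistics of the longest Brownian
excursion.\cite{Godreche2016} In comparison, the spot produced by
continuous heating is $1/(2\pi\kappa r)$ and has infinite variance.
Beer--Lambert absorption adds $2\sqrt{\pi D\tau}/\alpha$ to $w_\tau^2$.

\subsection{Landscapes that are allowed to drift}
\label{sec:drift}

An experiment tolerates a finite temperature error. One might therefore
suspect that exact stationarity is too restrictive, and that a landscape
drifting inside the tolerance band could be much sharper. The next theorem
limits this possibility.

\begin{theorem}
\label{th:drift}
Let $f$ be bounded, and suppose that some protocol achieves
$|\theta-f|\le\varepsilon$ for $0<t<\tau$, where $\varepsilon>0$. For every
$\sigma\in(0,\tau)$, there is a landscape $F$ that can be held exactly for
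the time $\sigma$ and satisfies
\begin{equation}
|F-f-B|\le\varepsilon,\qquad
B=\frac{2\varepsilon}{e^{\beta_\sigma(\tau-\sigma)}-1}.
\label{eq:B}
\end{equation}
\end{theorem}

\begin{proof}
We take a penalized minimum over time, in the manner of the
inf-convolutions used for viscosity solutions.

\textit{Smoothing.} Fix a small $\eta>0$, and put $t_0=\eta$ and
$t_1=\tau-\eta$. Convolve $\theta$ in space and time with a smooth product
of probability densities supported within $\eta/2$ of the origin. On
$[t_0,t_1]$, the result $\theta_\eta$ has bounded derivatives of all orders
and lies within $\varepsilon$ of the spatially smoothed target $f_\eta$. By
Lemma~\ref{lem}, $\mathcal H_\sigma\theta_\eta\ge0$ pointwise for
$t_0+\sigma\le t\le t_1$.

\textit{Penalty.} Let $\rho(t)=B_\eta e^{\beta_\sigma(t_1-t)}$, with
$B_\eta$ fixed by $\rho(t_0+\sigma)-\rho(t_1)=2\varepsilon$. Then
$B_\eta\to B$ as $\eta\to0$. Because
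$\mathcal H_\sigma\rho=\ell_\sigma(-\beta_\sigma)\rho=0$, the function
$v=\theta_\eta+\rho$ also satisfies $\mathcal H_\sigma v\ge0$. Define
\[
F_\eta(\br)=\min_{t_0\le t\le t_1}v(\br,t)\ge0 .
\]
We have $v\ge f_\eta-\varepsilon+B_\eta$ at all times, and
$v(\cdot,t_1)\le f_\eta+\varepsilon+B_\eta$. Hence
$|F_\eta-f_\eta-B_\eta|\le\varepsilon$. For $t\le t_0+\sigma$, moreover,
\[
v(\br,t)\ge f_\eta(\br)+\varepsilon+B_\eta\ge v(\br,t_1).
\]
The minimum is therefore attained at some time
$t_{\br}\in[t_0+\sigma,t_1]$.

\textit{Comparison.} For $0<h<\sigma$, let $\nu_h$ be the finite measure
that consists of $\nu(u)\,du$ on $(h,\sigma)$ and a point mass $b/h$ at
$u=h$. Uniformly in $\br$ and $t\in[t_0+\sigma,t_1]$,
\[
v(t)-P_uv(t-u)=u\,(\partial_t-D\Delta)v(t)+O(u^2).
\]
Consequently, $\mathcal H_\sigma v\ge0$ implies
\[
\ell_\sigma(0)\,v(t)+\int[v(t)-P_uv(t-u)]\,\nu_h(du)\ge-e_h ,
\]
with constants $e_h\to0$ as $h\to0$. We evaluate this inequality at
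$(\br,t_{\br})$. There $v=F_\eta(\br)$, while
$v(\cdot,t_{\br}-u)\ge F_\eta$ everywhere. Since $P_u$ preserves order,
\[
\ell_\sigma(0)F_\eta+\int(F_\eta-P_uF_\eta)\,\nu_h(du)\ge-e_h
\]
at every $\br$. Testing with a nonnegative function and letting $h\to0$
gives $L_\sigma F_\eta\ge0$.

\textit{Limit.} The functions $F_\eta$ are uniformly bounded. Any weak-$*$
limit $F$ for $\eta\to0$ satisfies Eq.~\eqref{eq:B} and $L_\sigma F\ge0$.
By Theorem~\ref{th:hold}, it can be held for the time $\sigma$.
\end{proof}

The error in the shape does not grow at all. For surface heating, the
offset is $B\approx1.5\,\varepsilon$ at $\sigma=\tau/2$ and
$B\approx0.17\,\varepsilon$ at $\sigma=\tau/4$. Up to this offset and the
shorter window, the search over all space-time protocols thus reduces to a
static linear program: minimize $\sup|G_\sigma*\mu-f|$ over $\mu\ge0$.

\subsection{Realization with static holograms}
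\label{sec:holo}

A liquid-crystal modulator cannot change its pattern within a microsecond,
and an AOM changes only the overall power. With one device of each kind, as
in Ref.~\onlinecite{Schweizer2023}, the illumination is a product of a
pattern and a pulse shape.

\begin{proposition}
Let $q=I(\br)\,S(dt)$, where $I\ge0$ is integrable and the pulse $S\ge0$
has finite energy and duration. Then $q$ holds no landscape $f\not\equiv0$
for any $\tau>0$.
\end{proposition}

\begin{proof}
Suppose that $\theta=f$ at two times $t<t'$ of the window, which we may
choose such that $\theta$ is integrable. By Eq.~\eqref{eq:response},
\[
\hat\theta(\bk,t)=\hat I(\bk)\int_{u>0}e^{-Dk^2u}g(u)\,S(t-du),
\]
and $\hat I\ne0$ near $\bk=0$. By the uniqueness of Laplace transforms, the
nonzero measures $g(u)S(t-du)$ and $g(u)S(t'-du)$ coincide on $u>0$. Since
$g>0$, their supports end at $t-t_{\rm on}$ and $t'-t_{\rm on}$, where
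$t_{\rm on}$ is the start of the pulse. This contradicts $t<t'$.
\end{proof}

The remedy is to superimpose several mutually incoherent static patterns,
each with its own pulse shape. They may be displayed on separate tiles of
one modulator, an arrangement that has been used for fast hologram
switching in optogenetics.\cite{Faini2023}

\begin{proposition}
Let $L_\tau f\ge0$, and let $f$ have bounded derivatives up to fourth
order. Let $\varphi_0,\dots,\varphi_N$ be the piecewise linear hat
functions with the nodes $u_j=j\tau/N$. For $0\le t<\tau$, put
\begin{equation}
q_N=bf\delta(t)+L_\tau f
+\sum_{j=0}^N P_{u_j}f\int_t^\tau\varphi_j(u)\,\nu(u)\,du .
\end{equation}
This protocol consists of $N+2$ nonnegative static patterns with
nonnegative pulse shapes. Throughout the window,
\begin{equation}
|\theta-f|\le\frac{(D\tau)^2}{8N^2}\,\sup|\Delta^2f| .
\label{eq:N}
\end{equation}
\end{proposition}

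\begin{proof}
The flash uses the pattern $P_{u_0}f=f$. Let $\delta_N$ denote the right
side of Eq.~\eqref{eq:N}. Since $\partial_u^2P_uf=D^2P_u\Delta^2f$, the
linear interpolant $\sum_j\varphi_j(u)P_{u_j}f$ differs from $P_uf$ by at
most $\delta_N$. Hence
$|q_N-q_*|\le\delta_N\int_t^\tau\nu\,du\le\delta_N\ell_t(0)$. By
Eq.~\eqref{eq:sonine} at $\lambda=0$, the resulting temperature error is at
most $\delta_N$.
\end{proof}

Four practical restrictions are handled by linearity.

\textit{Rise time.} Convolving $q_*$ in time with a probability density on
$(0,t_{\rm r})$ still gives $\theta=f$ exactly for $t_{\rm r}<t<\tau$. For
smooth $f$ and a bounded density, this also removes the flash and the
initial divergence of the intensity.

\textit{Optical resolution.} All patterns are Fourier multipliers applied
to $f$, so they contain no spatial frequency that is absent from $f$.
Convolving $q_*$ with the profile of the focal spot holds the equally
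convolved landscape.

\textit{Field of view.} If a bounded $\mu$ is cut off outside a disk, the
new landscape $G_\tau*\mu$ is again held exactly. Because $G_\tau$ has
exponential moments, the change inside the disk decays exponentially with
the distance from the edge.

\textit{Repetition.} Let the protocol be repeated with the period
$t_{\rm p}>\tau$ and the energy $E_*$ per cycle. Since $g$ decreases and
$K_u\le1/(4\pi Du)$, the earlier cycles add at most
\begin{equation}
E_*\sum_{n\ge1}\frac{g(nt_{\rm p}-\tau)}{4\pi D\,(nt_{\rm p}-\tau)}
\end{equation}
to the temperature. For surface heating, this falls as
$t_{\rm p}^{-3/2}$.

\section{Exemplary Landscapes}
\label{sec:examples}

The following examples use surface heating with $D=2.5\um^2/\mu\mathrm{s}$
and $\kappa=7\,\mathrm{W/(m\,K)}$, which are representative values for
garnets.

\subsection{Three neighboring hot spots}

We take the geometry of Ref.~\onlinecite{Schweizer2023}: three spots on an
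equilateral triangle with a side of $13\um$. Each optical spot is a
Gaussian $K_{u_0}$ with a full width at half maximum of $2\um$, so that
$u_0=0.144\us$.

Under continuous heating, one spot produces a temperature proportional to
$e^{-y}I_0(y)$, where $y=r^2/(8Du_0)$ and $I_0$ is the modified Bessel
function. Relative to its peak, this is $0.091$ at the center of the
triangle and $0.052$ at a neighboring corner. The center therefore reaches
$25\,\%$ of the temperature rise at the corners.

Now let $\mu$ consist of the same three spots. Each one contributes the
stationary profile $J=\int K_{u+u_0}\,U_\tau(du)$. To bound its peak, we
note that Eq.~\eqref{eq:ell1} gives
$1/\Phi=1/\ell_\tau+(\ell_\tau-\Phi)/(\Phi\ell_\tau)$. The last term is the
transform of a measure supported in $u\ge\tau$, so $U_\tau(du)=g(u)\,du$
for $u<\tau$. Keeping only this range yields
\begin{equation}
J(0)\ge\frac{\arctan\sqrt{\tau/u_0}}{2\pi\kappa\sqrt{\pi Du_0}} .
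\end{equation}
To bound its tail, let $0<\gamma<\beta_\tau$ and
$R=\sqrt{1+\gamma r^2/D}$. The maximum of $K_u(\br)e^{-\gamma u}$ lies at
$u=(R-1)/2\gamma$. Together with
$\int e^{\gamma u}U_\tau(du)=1/\ell_\tau(-\gamma)$, this gives
\begin{equation}
J(\br)\le\frac{\gamma\,e^{\gamma u_0-R}}
{2\pi D\,(R-1)\,\ell_\tau(-\gamma)} .
\end{equation}
For $\tau=0.5\us$ and $\gamma=1.4\us^{-1}$, Eq.~\eqref{eq:series} gives
$\ell_\tau(-\gamma)=0.205\,\ell_\tau(0)$, and $R=5.70$ at the center of the
triangle. The two bounds then limit the center to less than $1.5\,\%$ of
the temperature rise at the corners. The unwanted heating is reduced more
than sixteenfold, and the landscape does not change during the window.

\subsection{Thermal gratings}

A thermal magnonic crystal calls for $f=T_0(1+m\cos kx)$ with $m\ge0$. By
condition (ii), it can be held for the time $\tau$ if and only if
$m\le V_\tau(k)$. The optimal protocol is
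\begin{align}
q_*={}&T_0\,m\,\ell_t(Dk^2)\,(1+\cos kx)\nonumber\\
&+T_0\,[\ell_t(0)-m\,\ell_t(Dk^2)] .
\end{align}
Both weights are nonnegative for $t\le\tau$ because $L_tf\ge0$. Two static
patterns, a fringe pattern and a uniform one, thus attain the optimum
exactly. For a period of $4\um$, Eq.~\eqref{eq:V} allows $m=0.64$ for
$100\,\mathrm{ns}$ and $m=0.23$ for $1\us$.

For comparison, consider a rectangular pulse of fully modulated fringes.
The mean temperature grows as $\sqrt t$, and the modulation is
\begin{equation}
m(t)=\frac{\sqrt\pi\,\erf\sqrt{Dk^2t}}{2\sqrt{Dk^2t}} ,
\end{equation}
which vanishes in the limit of continuous heating. If the mean is to stay
within a relative band $\pm\chi$ during the time $\tau$, the window must
end at $t\ge\tau/(4\chi)$. At that time $m\le\sqrt{\pi\chi/\xi}$. For the
same period, $\tau=1\us$, and $\chi=1\,\%$, this is about $0.07$, compared
with $0.23$ without any drift. Since $V_\tau\simeq1/\sqrt{\pi\xi}$ for
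$\xi\gg1$, the window at equal modulation is then longer by the factor
$1/(\pi^2\chi)\approx10$.

The mean absorbed intensity is $\kappa T_0/\sqrt{\pi Dt}$. For
$T_0=10\,\mathrm K$ and a linear rise over $100\,\mathrm{ns}$, it peaks at
$0.16\,\mathrm{mW}/\mu\mathrm{m}^2$. The $50\,\mathrm{mW}$ available in
Ref.~\onlinecite{Schweizer2023} would, if fully absorbed, cover about
$300\um^2$.

\section{Conclusion}

We have determined which temperature landscapes can be kept constant by
heating alone, for how long, and at what energy. The answer is a single
positivity condition, and it comes with an explicit optimal illumination.
This illumination replaces the $1/r$ tails of continuous heating by
exponential ones without the drift of pulsed heating. Any protocol that
does drift can be matched by a stationary one over a shorter window, up to
a uniform offset. Two static holograms suffice for an optimal grating, and
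general smooth landscapes are approached with an error of order $N^{-2}$.

The results assume temperature-independent thermal parameters, a common
diffusivity of all layers, and no cap on the peak power. They control one
depth average of the temperature, while the substrate below keeps warming.
For a strongly absorbing film of micrometer thickness, this average differs
from the plain thickness average sensed by the lowest magnon mode, and the
latter is not covered. A thinner film or a more weakly absorbed heating
wavelength reduces the difference. The scheme has not been tested
experimentally. Time-resolved BLS offers a direct test, since the magnon
lines of such a film should remain at fixed frequencies during the window.

\end{document}
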